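# Scattering and blow-up above the ground state for the non-radial inhomogeneous NLS

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We consider $H^1(\mathbb R^N)$ solutions of

$$i\partial_tu+\Delta u+|x|^{-b}|u|^\alpha u=0 \tag{1}$$

in the whole intercritical range

$$N\ge1,\qquad 0<b<\min\{2,N\},\qquad (N-2)\alpha<4-2b<N\alpha. \tag{2}$$

The 3D cubic equation corresponds to $N=3$, $\alpha=2$, $0<b<1$. Put $p=\alpha+2$ and

$$M=\|u\|_2^2,\qquad G=\|\nabla u\|_2^2,\qquad P=\int|x|^{-b}|u|^p,\qquad E=\tfrac12G-\tfrac1pP.$$

Let $Q$ be the positive radial solution of $-\Delta Q+Q=|x|^{-b}Q^{\alpha+1}$, and let
$$d(f)=\inf_\theta\|f-e^{i\theta}Q\|_{H^1}.$$
Every nonzero solution can be rescaled so that $M(u)=M(Q)$. The usual scale-invariant subthreshold conditions then read $E(u)<E(Q)$ and $G(u_0)<G(Q)$. A solution *scatters forward* if it exists for all $t\ge0$ and $e^{-it\Delta}u(t)$ converges in $H^1$ as $t\to\infty$.

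### Previous results

* **Below the threshold.** Farah and Guzmán [FG] proved scattering for radial data when $N=3$, $\alpha=2$, $b<1/2$. Miao, Murphy and Zheng [MMZ] removed the radial assumption. Cardoso, Farah, Guzmán and Murphy [CFGM] treated $N\ge2$, $b<\min\{2,N/2\}$.
* **At the threshold.** Campos and Murphy [CM] ($b<1/2$) and Campos, Farah and Murphy [CFM] ($b<1$) classified 3D cubic solutions with $E=E(Q)$. When $G(u_0)>G(Q)$ they assume radial symmetry or finite variance.
* **Above the threshold.** The criteria of Campos–Cardoso [CC] and Dinh–Keraani [DK] require either finite variance and a sufficiently large initial virial, or a bound on $P(u(t))$ assumed for all times.
* **Blow-up.** Without symmetry or finite variance, finite-time blow-up for (1) was obtained only for $\alpha\le4/N$ [BL, CF, DK]. This excludes the 3D cubic equation.
* **The case $b=0$.** Nakanishi and Schlag [NS] classified *radial* 3D cubic solutions slightly above the threshold. Yang [Y] and Liu–Yang [LY] recently proved non-radial finite-time blow-up strictly *below* the threshold when $(N-1)\alpha\le4$.

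### New results

We go above the threshold without assuming symmetry or finite variance. For finite-time blow-up we use the condition

$$(N-1)\alpha\le4,\qquad\text{or}\qquad N\ge3\text{ and }u\text{ is radial}. \tag{C}$$

It holds for **every** solution of the 3D cubic equation, and for every solution when $N=1$.

**Theorem 1.** Assume (2). For every $\delta>0$ there is $\varepsilon>0$ such that the following holds. Let $u_0\in H^1$ satisfy
$$M(u_0)=M(Q),\qquad E(u_0)\le E(Q)+\varepsilon,\qquad d(u_0)\ge\delta.$$

(a) If $G(u_0)\le G(Q)$, then $u$ scatters in at least one time direction.

(b) If $G(u_0)\ge G(Q)$ and (C) holds, then $u$ blows up in finite time in at least one time direction.

The conclusions hold in both time directions if $u_0$ is real-valued. They also hold in both directions, with no condition on $d(u_0)$, if $E(u_0)<E(Q)$.

**Theorem 2.** Assume (2). For every $\delta>0$ there is $\varepsilon>0$ such that every solution satisfying (C), $M(u)=M(Q)$ and $E(u)\le E(Q)+\varepsilon$ does one of the following forward in time:

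* **(S)** it scatters;
* **(T)** it is forward global and $d(u(t))<\delta$ for all large $t$;
* **(B)** it blows up in finite time.

Without (C), for each $A<\infty$ the same holds with $\varepsilon=\varepsilon(\delta,A)$ and with (B) replaced by $\limsup_{t\to T_+}G(u(t))\ge A\,G(Q)$. Here $T_+$ is the maximal time of existence.

The standing wave $e^{it}Q$ shows that (T) cannot be omitted. If $E(u)=E(Q)$, the theorem applies for every $\delta$, so (T) becomes $d(u(t))\to0$.

To my knowledge, both theorems are new already for the equation of [FG]. Theorem 1(a) also extends subthreshold scattering from the range of [CFGM] to all of (2), including $N=1$. For the 3D cubic equation, Theorem 1(b) is new even below the threshold. The number $\varepsilon$ is not explicit, and we do not describe the finer structure of the set of trapped solutions.

**Method and credit.** The main step is a one-pass theorem in the sense of [NS]. Our proof of it uses no modulation analysis and no spectral information about $Q$. The induction follows Kenig–Merle [KM]. The comparison of the virial with its derivative follows Duyckaerts–Roudenko [DR] and uses an idea of Banica [B]. The density-dependent multiplier in Section 5 is due to Yang [Y, LY]. We modify it so that it equals $x$ near the singularity, keeps its monotonicity, and produces errors only far from the origin.

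## 2. Notation and standard facts

Constants may always depend on $N,b,\alpha$. Write $U(t)=e^{it\Delta}$ and

$$\gamma=\frac{N\alpha+2b}{2p},\qquad \beta=\frac{\gamma p}2,\qquad \nu=\frac{(1-\gamma)p}{2},\qquad q=\frac2\gamma.$$

By (2), $\gamma<1$, $\beta>1$, $\nu>0$ and $2<q<p$. Set

$$m=\frac M{M(Q)},\qquad g=\frac G{G(Q)},\qquad \pi=\frac P{P(Q)},\qquad D=|g-1|,\qquad K=G-\gamma P.$$

We use three standard facts.

**Local theory** ([GS]; [C, Theorem 4.3.1]). Equation (1) is locally well posed in $H^1$, with uniqueness in $L^\infty_tH^1$ and continuous dependence on compact time intervals. Mass and energy are conserved. If $T_+<\infty$, then $G(u(t))\to\infty$ as $t\to T_+$.

**Sharp Gagliardo–Nirenberg inequality** [F]. We have $G(Q)=\gamma P(Q)$ and
$$\pi\le g^\beta m^\nu. \tag{3}$$
The only functions with $m=g=\pi=1$ are $e^{i\theta}Q$. This last statement follows from rearrangement and the uniqueness of $Q$ [U].

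**Local conservation laws.** With $j=2\operatorname{Im}(\bar u\nabla u)$ we have $\partial_t|u|^2+\operatorname{div}j=0$. Let $a$ be a smooth vector field, bounded with all its derivatives, with $a(x)=x$ near $0$. Then $\frac d{dt}\int a\cdot j=V_a(u)$, where

$$V_a(u)=4\operatorname{Re}\sum_{k,l}\int\partial_ka_l\,\partial_ku\,\partial_l\bar u+\int\nabla\operatorname{div}a\cdot\nabla|u|^2-\frac2p\int\Big(\alpha\operatorname{div}a+2b\frac{a\cdot x}{|x|^2}\Big)\frac{|u|^p}{|x|^b}. \tag{4}$$

As usual, this is justified for $H^1$ solutions by regularizing the weight and the data, since every term is continuous on $H^1$. For $a=x$ the expression (4) equals $4K(u)$.

Note that $E=\frac{G(Q)}{2\beta}(\beta g-\pi)$ and $K=G(Q)(g-\pi)$. After multiplying $\varepsilon$ by a constant, we may therefore work in the flow-invariant set

$$\mathcal H_\varepsilon=\{f\in H^1:\ m\le1,\ \ \pi\ge1+\beta(g-1)-\varepsilon\}.$$

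## 3. Scattering theory in the full range

Let $X=L^p(|x|^{-b}dx)$, so that $P(f)=\|f\|_X^p$. Let $X^*$ be its dual for the unweighted pairing.

The exponent $r=Np/(N-b)$ satisfies $N(\frac12-\frac1r)=\gamma<1$. Rellich's theorem and the decay of the weight show that $H^1\subset X$ is compact. In particular, $P$ is weakly continuous and $E$ is weakly lower semicontinuous on $H^1$.

Hölder's inequality in Lorentz spaces gives $L^{r,2}\subset X$, hence $X^*\subset L^{r',2}$. (Lorentz spaces were used for (1) in [AT].) Real interpolation of the dispersive estimate then gives $\|U(t)\|_{X^*\to X}\lesssim|t|^{-\gamma}$.

Write $\|u\|_I=\|u\|_{L^q(I;X)}$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality yield

$$\|U(t)f\|_{\mathbb R}\lesssim\|f\|_2,\qquad \Big\|\int_{t_0}^tU(t-s)h(s)\,ds\Big\|_{L^qX\cap L^\infty L^2}\lesssim\|h\|_{L^{q'}X^*}. \tag{5}$$

Let $\mathcal N(u)=|x|^{-b}|u|^\alpha u$. Since $\alpha=(p-q)+(q-2)$, Hölder's inequality gives

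$$\|\mathcal N(u)-\mathcal N(v)\|_{L^{q'}(I;X^*)}\lesssim\sup_I(\|u\|_X+\|v\|_X)^{p-q}\,(\|u\|_I+\|v\|_I)^{q-2}\,\|u-v\|_I. \tag{6}$$

We never estimate derivatives of $\mathcal N(u)$. This is why no further restriction on $b$ arises.

**Lemma 3.** For each $B$ there are $\eta_0,\Lambda>0$ with the following properties. Let $u,v$ be solutions on $I\ni t_0$ with $H^1$ norms at most $B$.

(a) If $\|v\|_I\le\eta_0$ and $\eta:=\|U(t-t_0)(u-v)(t_0)\|_I\le\eta_0$, then
$$\|u-v\|_I\le2\eta,\qquad \sup_I\|u-v\|_2\lesssim\|(u-v)(t_0)\|_2.$$

(b) If $\|u\|_I\ge\Lambda$, then $\|u(t)\|_X\ge\eta_0$ for some $t\in I$.

(c) If $I=[t_0,\infty)$ and $\|u\|_I<\infty$, then $u$ scatters forward.

*Proof.* (a) On compact subintervals $I'\ni t_0$, the quantity $\xi=\|u-v\|_{I'}$ satisfies $\xi\le\eta+C_B(\eta_0+\xi)^{q-2}\xi$. A continuity argument gives $\xi\le2\eta$. The $L^2$ bound then follows from (5) and (6).

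(b) If $\sup_I\|u\|_X\le\eta_0$, then $\xi=\|u\|_{I'}$ satisfies $\xi\le CB+C\eta_0^{p-q}\xi^{q-1}$. For small $\eta_0$ this gives $\xi\le2CB$. Take $\Lambda=3CB$.

(c) By (5) and (6), $U(-t)u(t)$ converges in $L^2$, and hence weakly in $H^1$, to some $u_+$. By density and dispersion, $\|U(t)u_+\|_X\to0$. Applying (3) to $u(t)-U(t)u_+$ gives $P(u(t))\to0$, so $G(u(t))\to2E(u)$. Strong convergence in $H^1$ follows once we show $2E(u)\le G(u_+)$.

Let $w_n$ be the solution with $w_n(n)=U(n)u_+$. Then $E(w_n)\to G(u_+)/2$. So wherever $P(w_n)\le1$, the $H^1$ norm of $w_n$ is at most a fixed $B'\ge B$. Choose $T$ such that $\|u\|_{[T,\infty)}\le\eta_0(B')$ and $P(u)\le1/4$ on $[T,\infty)$.

Suppose $P(w_n)\le1$ on $[t,n]\subset[T,n]$. By (a), $\sup_{[t,n]}\|w_n-u\|_2=o(1)$, uniformly in $t$. By (3), $P(w_n)\le1/2$ there for large $n$. By continuity, $w_n$ extends to $[T,n]$, and $w_n(T)\rightharpoonup u(T)$ in $H^1$. Therefore $E(u)\le\lim E(w_n)=G(u_+)/2$. ∎

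The next lemma replaces the nonlinear profile decomposition.

**Lemma 4.** Let $u_n$ be solutions on $[T_n^-,T_n^+]\ni0$, uniformly bounded in $H^1$. Suppose that
$$\|u_n\|_{[T_n^-,0]}\ge1,\qquad \|u_n\|_{[0,T_n^+]}\to\infty,\qquad P(u_n(0))\to0.$$
Then, along a subsequence, there are times $t_n\ge0$ with $T_n^+-t_n\to\infty$ and a solution $v$ on $[0,\infty)$ such that $u_n(t_n+t)\rightharpoonup v(t)$ for all $t\ge0$, and
$$\|v\|_{[0,\infty)}=\infty,\qquad M(v)<\lim M(u_n).$$

*Proof.* Solutions bounded in $H^1$ are uniformly Lipschitz in time with values in $H^{-1}$. By interpolation and (3), they are equicontinuous in $X$. By Arzelà–Ascoli and uniqueness, any sequence of such solutions has a subsequence converging to a solution, weakly in $H^1$ at each time and in $C_{\rm loc}X$. In particular, $u_n\to0$ in $C_{\rm loc}([0,\infty);X)$.

Starting at $0$, mark off consecutive intervals $I_n^1,I_n^2,\dots$ with $\|u_n\|_{I_n^k}=\Lambda$. By Lemma 3(b), choose $t_n^k\in I_n^k$ with $\|u_n(t_n^k)\|_X\ge\eta_0$. For fixed $k$, both $t_n^k$ and $T_n^+-t_n^k$ tend to infinity. Passing to a diagonal subsequence, we may assume that $M(u_n)$ converges and that, for every $k$:

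* $u_n(t_n^k+\cdot)$ converges in the above sense to a solution $v^k$ on $\mathbb R$;
* $U(t_n^k)u_n(0)\rightharpoonup\phi^k$ in $L^2$;
* $t_n^{k+1}-t_n^k$ converges in $[0,\infty]$.

By (3), $M(v^k)\ge c>0$ uniformly in $k$. For $\psi\in L^2$ and $T>0$, Duhamel's formula and (6) give
$$\big|\langle U(T)u_n(t_n^k-T)-U(t_n^k)u_n(0),\psi\rangle\big|\le C_k\|U(t)\psi\|_{(-\infty,-T]}.$$
Letting $n\to\infty$ and then $T\to\infty$, we get $U(T)v^k(-T)\rightharpoonup\phi^k$. This convergence is strong in $L^2$, because $\|v^k\|_{(-\infty,0]}^q\le k\Lambda^q$. Hence $M(\phi^k)=M(v^k)\ge c$.

Suppose that $t_n^{k+1}-t_n^k\to\infty$ for infinitely many $k$. For these $k$, the functions $U(-t_n^k)\phi^k$ are asymptotically orthogonal in $L^2$. Bessel's inequality bounds the sum of their masses by $\lim M(u_n)$, which is impossible.

So there is $k$ such that $t_n^l-t_n^k$ is bounded in $n$ for each $l>k$. Put $t_n=t_n^k$ and $v=v^k$. Then $\|v\|_{[0,\infty)}^q\ge(l-k-1)\Lambda^q$ for every $l$, so this norm is infinite.

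Finally, $M(v)\le\lim M(u_n)$. If equality held, then $U(t_n)u_n(0)\to\phi^k$ strongly in $L^2$, and so
$$\|U(t)u_n(0)\|_{(-\infty,0]}\le\|U(t)\phi^k\|_{(-\infty,-t_n]}+o(1)\to0.$$
Lemma 3(a), applied with the zero solution, would give $\|u_n\|_{[T_n^-,0]}\to0$, a contradiction. ∎

## 4. Variational estimates

**Lemma 5.** If $f_n\in\mathcal H_{\varepsilon_n}$, $\varepsilon_n\to0$ and $D(f_n)\to0$, then $d(f_n)\to0$.

*Proof.* Any weak subsequential limit has $m\le1$, $g\le1$ and $\pi\ge1$. By (3) all three equal $1$. So the limit is $e^{i\theta}Q$ and the convergence is strong. ∎

For $R\ge1$, take smooth radial cutoffs $\chi,\tilde\chi\ge0$, obtained from fixed ones by dilation by $R$, such that $\chi^2+\tilde\chi^2=1$, $\chi=1$ for $|x|\le R$, and $\chi=0$ for $|x|\ge2R$. For $f$ with $m(f)\le1$ put
$$y=m(\tilde\chi f)+g(\tilde\chi f),\qquad W=\int\tilde\chi^2|x|^{-b}|f|^p.$$
The Hölder and Sobolev inequalities give

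$$0\le P(f)-P(\chi f)\lesssim W\le R^{-b}\|\tilde\chi f\|_p^2\|f\|_p^\alpha\lesssim R^{-b}(1+g)^{\alpha/2}y. \tag{7}$$

**Lemma 6.** Let $0<\kappa\le1/2$, let $R$ be large depending on $\kappa$, and let $\varepsilon\le R^{-4}$. If $f\in\mathcal H_\varepsilon$ and $\pi(f)\ge\kappa$, then, with constants depending on $\kappa$,

$$\|j\|_1+y\lesssim D+R^{-2}, \tag{8}$$

$$K(\chi f)\ge cD-CR^{-2}\ \ \text{ if } g\le1,\qquad\quad K(f)\le-cD+CR^{-2}\ \ \text{ if } g\ge1. \tag{9}$$

*Proof.* If $g\ge1$, then $g-\pi\le-(\beta-1)D+\varepsilon$. This is the second part of (9). If $g\ge2$, then (8) is immediate, since $D\ge g/2$.

Assume from now on that $g\le2$. By (3), $g\ge\kappa$, and
$$0\le g^\beta-\pi\le g^\beta-1-\beta(g-1)+\varepsilon\lesssim D^2+R^{-4}. \tag{10}$$
We have $|j|^2=4|f|^2\big(|\nabla f|^2-|\nabla|f||^2\big)$. By Cauchy–Schwarz and (3) applied to $|f|$,
$$\|j\|_1^2\lesssim g(f)-g(|f|)\le g-\pi^{1/\beta}\lesssim D^2+R^{-4}.$$

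Put $v=\chi f$. Then
$$m(v)+m(\tilde\chi f)\le1,\qquad g(v)+g(\tilde\chi f)\le g+CR^{-2}.$$
By (7), $\pi(v)\ge\kappa/2$ for large $R$. So $m(v)$ and $g(v)$ are bounded below, by (3). Both partial derivatives of $(s,t)\mapsto s^\beta t^\nu$ are comparable to $1$ on compact subsets of $(0,\infty)^2$. Therefore
$$\pi(f)-CR^{-b}y\le\pi(v)\le g(v)^\beta m(v)^\nu\le g^\beta+CR^{-2}-cy.$$
For large $R$, this and (10) give $y\lesssim D^2+R^{-2}$. Since $D\le1$, (8) follows.

If $g\le1$, then $c\le g(v)\le1-D+CR^{-2}$. Hence
$$K(v)/G(Q)\ge g(v)-g(v)^\beta\ge cD-CR^{-2}.\qquad∎$$

## 5. The virial inequality

From now on $A\in[2,\infty]$, and **$A=\infty$ is allowed only for solutions satisfying (C)**. For a solution on a time interval we consider two situations:

$$(\mathrm I_\kappa)\quad g\le1\text{ and }\pi\ge\kappa\text{ throughout};\qquad\qquad(\mathrm{II}_A)\quad 1\le g\le A\text{ throughout}.$$

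**Proposition 7.** Given $\kappa\in(0,1/2]$ and $A$, there are $c,C,R_0>0$ with the following property. Let $R\ge R_0$ and $\varepsilon\le R^{-4}$. Let $u$ be a solution in $\mathcal H_\varepsilon$ satisfying $(\mathrm I_\kappa)$ or $(\mathrm{II}_A)$ on a compact interval $I$. Then there is a Lipschitz function $J:I\to\mathbb R$ with

$$|J|\le CR\|j\|_1,\qquad J'\ge cD-CR^{-2}\quad\text{a.e.} \tag{11}$$

In situation $(\mathrm{II}_A)$ we have $\pi\ge1-\varepsilon\ge\kappa$. So Lemma 6 applies in both situations.

### 5.1. Proof when a fixed multiplier suffices

Regarding $\chi$ as a function of the radius, let $a(x)=\frac x{|x|}\int_0^{|x|}\chi(s)^2ds$. Then
$$|a|\le2R,\qquad \chi^2\,\mathrm{Id}\le\nabla a\le\mathrm{Id},\qquad \chi^2\le\frac{a\cdot x}{|x|^2}\le1,\qquad |\Delta\operatorname{div}a|\lesssim R^{-2}.$$
Since $\int\chi^2|\nabla u|^2=G(\chi u)+O(R^{-2})$, formulas (4) and (7) give
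$$4K(\chi u)-CW-CR^{-2}\le V_a(u)\le4K(u)+CW+CR^{-2}.$$
For any finite $A_1$, (7) and (8) give

$$W\lesssim_{A_1}R^{-b}(D+R^{-2})\qquad\text{when } g\le A_1. \tag{12}$$

By (9), for large $R$ we obtain (11) with $J=\int a\cdot j$ in situation $(\mathrm I_\kappa)$. In situation $(\mathrm{II}_A)$ with $A<\infty$, we obtain it with $J=-\int a\cdot j$.

Suppose $N\ge3$ and $u$ is radial. Then $\alpha<4$. For $g\ge2$, the radial Sobolev inequality gives $W\lesssim R^{-b}g^{\alpha/4}\lesssim R^{-b}D$. So the same choice works with $A=\infty$.

It remains to treat $(\mathrm{II}_\infty)$ when $(N-1)\alpha\le4$.

### 5.2. A multiplier adapted to the density

Let $M_0=M(Q)$, $L\ge1$ and $R\ge2M_0+1$. Consider smooth nonzero functions $\rho\ge0$ on $\mathbb R$ with $\int\rho\le M_0$, $\rho'\in L^\infty$ and $\sqrt\rho\in H^1$. Write $F(s)=\int_{-\infty}^s\rho$.

**Lemma 8.** To each such $\rho$ one can assign a function $\Gamma=\Gamma[\rho]$ with Lipschitz derivative so that:

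(i) $0\le\Gamma'\le1$, $\ \Gamma=0$ on $[-5R,5R]$, and $|s-\Gamma(s)|\le8R$.

(ii) $\Gamma'=0$ wherever $\rho>e^L$.

(iii) With an absolute constant,
$$\int\rho|\Gamma''|^2\lesssim(L^{-2}+R^{-2})\int_{|s|\ge4R}\big(\rho+|(\sqrt\rho)'|^2\big).$$

(iv) For two densities with $F_1-F_2\in L^1$,
$$\|\Gamma_1-\Gamma_2\|_\infty\le\|F_1-F_2\|_\infty,\qquad\int(F_1-F_2)(\Gamma_1-\Gamma_2)\le0.$$

The convex envelope, the logarithmic average and the maximal function bound below come from [Y, LY]. The truncation $S$ and the localization in (iii) are the additions needed here.

*Proof.* For $h\in[e^{-L},1]$ let $f_h(s)=s-hF(s)$. Let $\Phi_h$ be a primitive of $f_h$, let $\Phi_h^{**}$ be its convex envelope, and put $Y_h=(\Phi_h^{**})'$. Define
$$\lambda_r(s)=2\int_0^1(1-t)\rho(s+rt)\,dt,\qquad\lambda=\sup_{r\in\mathbb R}\lambda_r.$$
The function $\lambda$ is positive and Lipschitz, and $\lambda\ge\rho$. It vanishes at infinity, because $\rho$ does and $\lambda_r\le2M_0/|r|$.

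Taylor's formula gives
$$\Phi_h(s+r)-\Phi_h(s)-rf_h(s)=\tfrac12r^2\big(1-h\lambda_r(s)\big).$$
So the contact set $\{\Phi_h=\Phi_h^{**}\}$ equals $\{h\lambda\le1\}$, and its complement is bounded. We have $Y_h=f_h$ on the contact set, and $Y_h$ is constant on the closure of each complementary interval. Thus $Y_h$ is Lipschitz and
$$Y_h'=(1-h\rho)\mathbf 1_{\{h\lambda\le1\}}\in[0,1]\quad\text{a.e.}$$
The standard formula
$$Y_h(s)=\sup_{s_1<s}\ \inf_{s_2>s}\ \frac1{s_2-s_1}\int_{s_1}^{s_2}f_h$$
shows that $f_h\mapsto Y_h$ is a contraction in the supremum norm. In particular, $|Y_h(s)-s|\le M_0$.

Choose a smooth odd function $S$ with $0\le S'\le1$ and $|S''|\lesssim1/R$, such that $S=0$ on $[-6R,6R]$ and $S'=1$ outside $[-7R,7R]$. Define
$$\Gamma=\frac1L\int_{e^{-L}}^1S(Y_h)\,\frac{dh}h.$$
Properties (i), (ii) and the first part of (iv) follow at once.

For the second part of (iv), fix $h$ and index the two densities by $i=1,2$. The functions $Z_i=\Phi_i-\Phi_i^{**}$ are nonnegative and compactly supported. They satisfy $f_i=Y_i+Z_i'$ and $Z_iY_i'=0$. Integrating by parts,
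$$\int(f_1-f_2)\big(S(Y_1)-S(Y_2)\big)=\int(Y_1-Y_2)\big(S(Y_1)-S(Y_2)\big)+\int Z_1\,(S(Y_2))'+\int Z_2\,(S(Y_1))'\ge0.$$
Now use $f_1-f_2=-h(F_1-F_2)$ and average in $h$.

For (iii), put $\ell=\min\{1,\max\{e^{-L},1/\lambda\}\}$. Then
$$\Gamma'(s)=\frac1L\int_{e^{-L}}^{\ell(s)}S'\big(s-hF(s)\big)\,\big(1-h\rho(s)\big)\,\frac{dh}h.$$
This function is Lipschitz. When the range of integration is nontrivial, $\ell\le1/\lambda$, and so $0\le1-h\rho\le1$ on that range. Differentiating gives
$$|\Gamma''|\lesssim\frac1R+\frac{|\rho'|+|\lambda'|\mathbf 1_{\{\lambda>1\}}}{L\lambda}\quad\text{a.e.} \tag{13}$$

Clearly $|\rho'|\le2\sqrt\lambda\,|(\sqrt\rho)'|$. Let $s$ be a point where $\lambda$ is differentiable and $\lambda(s)>1$. The supremum defining $\lambda(s)$ is attained at some $r$ with $|r|\le2M_0\le R$, and $\lambda'(s)=\partial_s\lambda_r(s)$.

If $r=0$, then $\lambda'(s)=\rho'(s)$. Otherwise, let $\bar\rho$ be the mean of $\rho$ between $s$ and $s+r$. Integration by parts gives
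$$0=\partial_r\lambda_r(s)=\tfrac2r\big(\bar\rho-\lambda(s)\big),\qquad\partial_s\lambda_r(s)=\tfrac2r\big(\bar\rho-\rho(s)\big).$$
Thus $\lambda(s)=\bar\rho$ is a value taken by $\rho$ between $s$ and $s+r$. Hence
$$|\lambda'(s)|\le\frac{4\sqrt{\lambda(s)}}{|r|}\Big(\sqrt{\lambda(s)}-\sqrt{\rho(s)}\Big)\le4\sqrt{\lambda(s)}\ \frac1r\int_s^{s+r}|(\sqrt\rho)'|.$$

Let $\mathcal M$ be the Hardy–Littlewood maximal operator. For a.e. $|s|\ge5R$, (13) now gives
$$\sqrt\rho\,|\Gamma''|\lesssim R^{-1}\sqrt\rho+L^{-1}\mathcal M\big(\mathbf 1_{\{|s|\ge4R\}}(\sqrt\rho)'\big).$$
Elsewhere $\Gamma''=0$. The $L^2$ boundedness of $\mathcal M$ proves (iii). ∎

### 5.3. End of the proof of Proposition 7

For $1\le l\le N$, let $\rho_l(t,s)$, $\iota_l(t,s)$ and $e_l(t,s)$ be the integrals of $|u|^2$, $j_l$ and $|\partial_lu|^2$ over the hyperplane $x_l=s$. (If $N=1$, they are these functions themselves.) By Cauchy–Schwarz, $|\rho_l'|\le2\sqrt{\rho_le_l}$. So $\sqrt{\rho_l(t)}$ is bounded in $H^1(\mathbb R)$ for $t\in I$.

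Choose $\tau\in(0,1]$ such that $|\rho_l(t,s)-\rho_l(t,s')|\le1$ whenever $|s-s'|\le2\tau$ and $t\in I$. The constants in (11) will not depend on $\tau$. Let $\zeta\ge0$ be an even mollifier supported in $[-\tau,\tau]$. Another application of Cauchy–Schwarz gives
$$\big|(\sqrt{\zeta*\rho_l})'\big|^2\le\zeta*e_l. \tag{14}$$
Define
$$\Gamma_l(t)=\Gamma[\zeta*\rho_l(t)],\qquad\tilde\Gamma_l=\zeta*\Gamma_l,\qquad a_l(t,x)=x_l-\tilde\Gamma_l(t,x_l),\qquad J=-\int a\cdot j.$$
Then $|a_l|\le8R$, which gives the first bound in (11). Also $\tilde\Gamma_l=0$ on $[-4R,4R]$. By (ii) and the choice of $\tau$, we have $\rho_l\le2e^L$ wherever $\tilde\Gamma_l'\ne0$.

*The time dependence of $a$ has a favorable sign.* Let $F_l(t)$ be the primitive of $\zeta*\rho_l(t)$ vanishing at $-\infty$. Local conservation of mass gives $\partial_tF_l=-\zeta*\iota_l\in C(I;L^1\cap L^\infty)$. By (iv), $\Gamma_l$ is Lipschitz in $t$ in the supremum norm, so $J$ is Lipschitz. Again by (iv), as $\sigma\downarrow0$,
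$$\int\big(a_l(t+\sigma)-a_l(t)\big)j_l(t+\sigma)\,dx=\frac1\sigma\int\big(\Gamma_l(t+\sigma)-\Gamma_l(t)\big)\big(F_l(t+\sigma)-F_l(t)\big)\,ds+o(\sigma)\le o(\sigma).$$
Hence $-J'(t)\le V_{a(t)}(u(t))$ for a.e. $t$.

*Estimate of $V_a$.* We use $\tilde\Gamma_l'\ge0$ and $0\le x_l\tilde\Gamma_l\le x_l^2$ in (4). This gives

$$V_a(u)\le4\Big(K+\frac bpW\Big)+\sum_l\Big|\int\Gamma_l''\,(\zeta*\rho_l)'\,ds\Big|+\frac{2\alpha}p\sum_l\int\tilde\Gamma_l'(x_l)\frac{|u|^p}{|x|^b}\,dx. \tag{15}$$

By (iii), (14) and Cauchy–Schwarz, the first sum is at most
$$C(L^{-1}+R^{-1})\int_{|x|\ge3R}(|u|^2+|\nabla u|^2)\le C(L^{-1}+R^{-1})\,y.$$

Since $(N-1)\alpha\le4$, the Gagliardo–Nirenberg inequality in $\mathbb R^{N-1}$ gives
$$\int_{x_l=s}|u|^p\lesssim\rho_l(s)^{\alpha/2}\int_{x_l=s}(|u|^2+|\nabla u|^2).$$
(For $N=1$ this is trivial.) So the second sum in (15) is at most $Ce^{\alpha L/2}R^{-b}y$.

We claim that, for large $R$,
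$$K+\tfrac bpW\le-cD+CR^{-2}. \tag{16}$$
On any fixed range $1\le g\le A_1$, this follows from (9) and (12). For larger $g$ there are two cases.

* If $N\alpha\le4$ and $g\ge2$, then $W\le R^{-b}\|u\|_p^p\lesssim R^{-b}g^{N\alpha/4}\lesssim R^{-b}D$, and (9) gives (16).
* If $N\alpha>4$, then
$$K+\tfrac bpW\le K+\tfrac bpP=\tfrac{N\alpha}2E-\big(\tfrac{N\alpha}4-1\big)G.$$
Since $E$ is bounded above on $\mathcal H_\varepsilon$, this is at most $-cD$ once $g\ge A_1$, for a fixed $A_1$.

This proves (16). Together with (8), we obtain
$$-J'\le-cD+CR^{-2}+C\big(L^{-1}+R^{-1}+e^{\alpha L/2}R^{-b}\big)(D+R^{-2}).$$
Choosing first $L$ and then $R_0$ large proves (11). ∎

## 6. Dynamics

### 6.1. Two consequences of the virial inequality

**Lemma 9.** Fix $\kappa\in(0,1/2]$ and $A$.

(a) For each $\eta>0$ there is $\varepsilon>0$ such that no solution in $\mathcal H_\varepsilon$ satisfies $D\ge\eta$ together with $(\mathrm I_\kappa)$ or $(\mathrm{II}_A)$ on a half-line.

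(b) For each $\delta>0$ there are $\eta,\varepsilon>0$ with the following property. If a solution in $\mathcal H_\varepsilon$ satisfies $(\mathrm I_\kappa)$ or $(\mathrm{II}_A)$ on $I=[t_1,t_2]$, and $D\le\eta$ at both endpoints, then $d(u)<\delta$ on $I$.

*Proof.* (a) Fix $R$ so large that $CR^{-2}\le c\eta/2$ in (11), and let $\varepsilon=R^{-4}$. Since $D\ge\eta$, we have $D\gtrsim_\eta1+g$. Also $J^2\lesssim R^2g$. Thus on every compact subinterval $I$ we have $J'\ge c'(1+J^2)$, with $c'>0$ independent of $I$. Since $\arctan J$ is bounded, so is the length of $I$.

(b) Take $\eta=R^{-2}$ and $\varepsilon=R^{-4}$, with $R$ large. By (8) and (11), $|J|\le CR(D+R^{-2})$. Therefore
$$|J(t_1)|+|J(t_2)|\le\frac CR,\qquad J'\ge\frac cR|J|-\frac C{R^2}.$$
Choose $C_1>C$, independent of $R$, such that $J$ is increasing wherever $|J|>C_1/R$. A value $J>C_1/R$ would persist forward to $t_2$. A value $J<-C_1/R$ would persist backward to $t_1$. Both are impossible, so $|J|\le C_1/R$ on $I$.

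Integrating (11) gives $\int_{I'}D\lesssim1/R$ on every unit interval $I'\subset I$. So each $t\in I$ is within distance $1$ of a time $t'\in I$ with $D(u(t'))\lesssim1/R$. (If $|I|<1$, take an endpoint.) By Lemma 5, $d(u(t'))\to0$ uniformly as $R\to\infty$. Continuous dependence around $e^{it}Q$ and phase invariance then give $d(u(t))<\delta$ for large $R$. ∎

### 6.2. A lower bound for the potential energy

**Lemma 10.** There is $\kappa\in(0,1/2]$ with the following property. Let $u$ be a solution in $\mathcal H_\kappa$ with $g\le1+\kappa$ on $[t_-,t_+]\ni t$. If
$$\|u\|_{[t_-,t]}\ge1/\kappa\quad\text{and}\quad\|u\|_{[t,t_+]}\ge1/\kappa,$$
then $\pi(u(t))\ge\kappa$.

*Proof.* Let $\mathcal B$ be the set of solutions $v$ on $[0,\infty)$ that lie in $\mathcal H_0$, satisfy $g\le1$ at all times, and have $\|v\|_{[0,\infty)}=\infty$. It contains $e^{it}Q$, so $\mu:=\inf_{\mathcal B}m\le1$.

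We first show that the assertion holds for some $\kappa$ under the extra hypothesis $m(u)\le\mu+\kappa$. If not, take counterexamples $u_n$ for $\kappa=1/n$, translated so that $t=0$, and apply Lemma 4. The resulting solution $v$ belongs to $\mathcal B$, by weak lower semicontinuity of $M$, $G$ and $E$. It has $m(v)<\mu$, which is a contradiction.

It remains to show that $\mu=1$, since then the extra hypothesis is automatic. If $\mu<1$, choose $u\in\mathcal B$ with $m(u)<\min\{1,\mu+\kappa\}$. By the previous paragraph, $\pi(u(t))\ge\kappa$ for all large $t$. Moreover,
$$1-\beta D\le\pi\le m(u)^\nu<1,$$
so $D$ is bounded away from $0$. As $u$ lies in $\mathcal H_\varepsilon$ for every $\varepsilon>0$, this contradicts Lemma 9(a). ∎

We fix this $\kappa$ from now on, and always take $\varepsilon\le\kappa$.

### 6.3. The one-pass theorem

**Proposition 11.** Given $A$ and $\delta>0$, there are $\eta,\varepsilon>0$ with the following property. If $u$ is a solution in $\mathcal H_\varepsilon$ with $g\le A$ on $[t_1,t_2]$, where $t_1\le t_2$, and $D\le\eta$ at both endpoints, then $d(u)<\delta$ on $[t_1,t_2]$.

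*Proof.* By Lemma 5, for small $\eta,\varepsilon$ we have $d<\delta$ wherever $D\le\eta$. Let $[s_1,s_2]$ be the closure of a component of $\{t\in[t_1,t_2]:D>\eta\}$. Then $D=\eta$ at $s_1$ and $s_2$, and $g-1$ has constant sign on $[s_1,s_2]$.

If $g>1$, then $(\mathrm{II}_A)$ holds and Lemma 9(b) applies.

Suppose $g<1$. Define $T$ by $T^{1/q}\|Q\|_X=2/\kappa$. For small $\eta,\varepsilon$, Lemma 5 and continuous dependence show that $u$ exists on $[s_1-T,s_1]$ and on $[s_2,s_2+T]$, and stays as close as we wish to the orbit of $Q$ there. In particular, on each of these two intervals $g\le1+\kappa$ and the $L^qX$ norm of $u$ is at least $1/\kappa$.

Lemma 10, applied on $[s_1-T,s_2+T]$, gives $\pi\ge\kappa$ on $[s_1,s_2]$. So $(\mathrm I_\kappa)$ holds, and Lemma 9(b) applies again. ∎

**Proposition 12.** Given $A$ and $\eta>0$, there is $\varepsilon>0$ such that the following holds for solutions in $\mathcal H_\varepsilon$.

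(a) If $g\le1-\eta$ on $[t_0,T_+)$, then $u$ scatters forward.

(b) If $1+\eta\le g\le A$ on $[t_0,T_+)$, then $T_+<\infty$.

*Proof.* Part (b) is Lemma 9(a). In (a), $u$ is bounded in $H^1$, so $T_+=\infty$. If $\|u\|_{[t_0,\infty)}=\infty$, Lemma 10 gives $\pi(u(t))\ge\kappa$ for all large $t$, contradicting Lemma 9(a). So the norm is finite, and Lemma 3(c) gives scattering. ∎

### 6.4. Proof of Theorem 2

Under (C), take $A=\infty$. Without (C), we may assume that $2\le A<\infty$ and that $g\le A$ on some interval $[t_0,T_+)$, since otherwise the modified alternative (B) holds.

Take $\eta$ from Proposition 11. Then take $\varepsilon$ small enough for Propositions 11 and 12.

Suppose $D(u(t_n))\le\eta$ along a sequence $t_n\uparrow T_+$. Proposition 11 gives $d(u(t))<\delta$ for all $t$ near $T_+$. In particular $u$ stays bounded in $H^1$, so $T_+=\infty$. This is (T).

Otherwise $D>\eta$ for all $t$ near $T_+$, and $g-1$ has constant sign there. Proposition 12 gives (S) or (B). ∎

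### 6.5. Proof of Theorem 1

Take $A=2$ in case (a) and $A=\infty$ in case (b). Choose $\eta,\varepsilon$ as in Section 6.4. Since $d(u_0)\ge\delta$, Proposition 11 with $t_1=t_2=0$ shows that $D(u_0)>\eta$.

Let $I$ be the component of $\{t:D(u(t))>\eta\}$ containing $0$. On $I$ we have $g<1-\eta$ in case (a) and $g>1+\eta$ in case (b).

If both endpoints of $I$ were interior to the maximal interval of existence, Proposition 11 would give $d(u_0)<\delta$. So $I$ reaches at least one end of that interval. Proposition 12, applied to $u(t)$ or to the solution $\overline{u(-t)}$, gives the conclusion in that direction.

If $u_0$ is real, then $u(-t)=\overline{u(t)}$, so the conclusion holds in both directions.

Finally, suppose $E(u)<E(Q)$. Then $\eta':=\inf_tD(u(t))>0$, because otherwise Lemma 5 would give $d(u(t_n))\to0$ along a sequence, and hence $E(u)=E(Q)$. Since $u$ lies in $\mathcal H_\varepsilon$ for every $\varepsilon>0$, Proposition 12 applies with $\eta'$ in both time directions. ∎
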